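\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\smallskip}

\begin{document}

\title[Immersed spheres of monotone mean curvature]{Immersed spheres whose mean curvature increases in a given direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirsch and Laurain showed that a positive function increasing in a fixed direction is never the curvature of a closed immersed plane curve, and left the higher-dimensional case open. We settle it. For every $n\ge2$ we construct an immersed $n$-sphere in $\R^{n+1}$ whose mean curvature is given by such a function. In $\R^3$ every genus occurs. The obstruction does persist for the higher order mean curvatures, and for functions of a single coordinate.
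\end{abstract}

\maketitle

\section{Introduction}
Given a function $H$ on $\R^{n+1}$, one may look for a closed hypersurface whose mean curvature at each of its points $y$ equals $H(y)$. This paper is about the simplest reason why there may be none. Call $H$ \emph{monotone} if it is positive and Lipschitz and, for some unit vector $e$,
$$\partial_eH>0\quad\text{almost everywhere.}$$
Kirsch observed that such a function is never the mean curvature of a closed embedded hypersurface, nor its $k$-th mean curvature $\sigma_k$, the $k$-th elementary symmetric function of the principal curvatures (see \cite[Theorem 1.1]{KL}). This is a counterpart of the Kazdan--Warner obstruction \cite{KW}. Another counterpart, with the curvature prescribed on the source of a conformal immersion, is found in \cite{AHO}. Kirsch's argument breaks down for immersions, but in the plane the conclusion survives:

\begin{thm}[Kirsch--Laurain \cite{KL}]\label{tKL}
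No closed curve immersed in $\R^2$ has its curvature given by a monotone function.
\end{thm}

The same question for $n\ge2$ is raised in \cite{KL}, and to our knowledge it has remained open. Constant mean curvature gives evidence on both sides. Wente's tori \cite{We} and Hsiang's spheres \cite{Hs} show how flexible immersions are, while Hopf's theorem \cite{Ho} led Kirsch and Laurain to expect some rigidity for spheres. Our main result is that the obstruction fails in every dimension $n\geq 2$, even for spheres.

\begin{thm}\label{tmain}
Let $n\ge2$. There exist a smooth Lipschitz function $H:\R^{n+1}\to\R$ with
$$\inf H>0\qquad\text{and}\qquad \partial_eH>0\ \text{ everywhere,}$$
and a smooth immersion $X:S^n\to\R^{n+1}$ whose mean curvature is $H\circ X$. When $n=2$, the sphere can be replaced by a closed orientable surface of any given genus.
\end{thm}

In the opposite direction, Theorem \ref{tKL} has the following extensions.

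\begin{thm}\label{tpos}
Let $n\ge2$ and let $H$ be monotone on $\R^{n+1}$. No smooth closed oriented immersed hypersurface satisfies $\sigma_k=H\circ X$ if
\begin{enumerate}
\item[(i)] $2\le k\le n$, or
\item[(ii)] $k=1$ and $H(y)$ depends only on $\la y,e\ra$.
\end{enumerate}
\end{thm}

Thus, for $1\le k\le n$, \emph{monotonicity obstructs immersed hypersurfaces of prescribed $k$-th mean curvature in $\R^{n+1}$ if and only if $n=1$ or $k\ge2$.}

\begin{rem}
Part (i) follows quickly from a recent filling theorem of You and Zhang \cite{YZ}. Part (ii) is elementary and may well be known. Theorem \ref{tmain} uses neither. Our function $H$ varies strongly on a small scale, and we do not decide whether it can be taken close to a constant.
\end{rem}

Theorem \ref{tmain} is proved by gluing. The framework goes back to \cite{Ka,MP}; see \cite{Bu} for prescribed mean curvature, and \cite{Ca} for another construction in which $H$ is treated as an unknown. Two ingredients are specific to our problem: a minimal surface of genus zero whose index takes a negative value, and a way of solving the linearized equation by adding to $H$ \emph{nonnegative} functions which are constant in the direction $e$.

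Part 2 fixes the notation, states a lemma on minimal surfaces and outlines the construction. Part 3 contains the proofs of Theorems \ref{tpos} and \ref{tmain}. The lemma is proved in the appendix.

\section{Notations and preliminaries}
Hypersurfaces carry a unit normal $\nu$. We set $A=d\nu$, and the mean curvature is $\operatorname{tr}A$. We write $y=(x,z)$, where $z=\la y,e\ra$ is the vertical coordinate, and put $\pi(y)=x$ and $\nu_e=\la\nu,e\ra$. The \emph{contour} of a hypersurface is the set $\{\nu_e=0\}$.

\begin{defi}
The index of a closed immersion $X:\Sigma\to\R^{n+1}$ at $y\notin X(\Sigma)$ is
$$\Ind_X(y)=\sum_{X(p)\in y+\R_+v}\sgn\la\nu(p),v\ra,$$
where $y+\R_+v$ is any ray transversal to $X$.
\end{defi}

Integration along vertical lines gives, for every smooth function $u$,
\begin{equation}\label{stokes}
\int_{\R^{n+1}}\Ind_X\,\partial_eu=\int_\Sigma u\,\nu_e .
\end{equation}
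If $X$ has mean curvature $H\circ X$, then $\Delta z=-H\nu_e$, so that, as in \cite{KL},
\begin{equation}\label{flux}
\int_{\R^{n+1}}\Ind_X\,\partial_eH=0.
\end{equation}
The index of a solution with monotone $H$ must therefore change sign.

We shall obtain negative index from a minimal surface with planar ends, described by the spinor form of the Weierstrass representation (see \cite{Br,KS}). For a symmetric complex $2\times2$ matrix $F$ and a column vector $b\in\C^2\setminus\{0\}$, define the following vectors of $\C\times\R=\R^3$:
$$\mathcal R(F)=\big(F_{11}-\overline{F_{22}},\,2\operatorname{Re}F_{12}\big),\qquad
\mathbf n(b)=|b|^{-2}\big(-2b_1\overline{b_2},\,|b_1|^2-|b_2|^2\big).$$
The map $\lambda\mapsto\mathcal R(\lambda bb^T)$ is a similarity of ratio $|b|^2$ from $\C$ onto $\mathbf n(b)^\perp$. The map $\mathbf n$ identifies $\C P^1$ with $S^2$, and Hermitian-orthogonal vectors correspond to antipodal points.

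Let $F(\zeta)$ be a rational symmetric matrix with $F'=ss^T$, where $s$ is a rational vector. Assume that the poles $q_1,\dots,q_m\in\hat\C$ of $F$ are simple and that $dF$ does not vanish on $M=\hat\C\setminus\{q_1,\dots,q_m\}$. Then $Y=\mathcal R(F)$ is a conformal minimal immersion of $M$. We orient it either by $\nu=\mathbf n(s)$ or by $\nu=-\mathbf n(s)$. The map $\nu$ extends to $\hat\C$, and we put $\nu_i=\nu(q_i)$. The $i$-th end is a graph over a plane $\Pi_i$ orthogonal to $\nu_i$, and the $j$-th derivatives of the graph function are $O(t^{-1-j})$ at distance $t$.

\begin{defi}
Such a surface $Y$ is \emph{admissible} if $m\ge2$ and $\nu_i\ne\pm\nu_j$ for $i\ne j$. Its index at $y\notin Y(M)$ is
\begin{equation}\label{defI}
I(y)=\#\{i:\la\nu_i,v\ra<0\}+\sum_{Y(p)\in y+\R_+v}\sgn\la\nu(p),v\ra,
\end{equation}
where the ray is transversal to $Y$ and parallel to no $\Pi_i$.
\end{defi}

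This number does not depend on $v$. Indeed, it is the index of the closed surface obtained by cutting $Y$ along a large sphere and capping the $i$-th end with the near-hemisphere which lies in the direction $-\nu_i$.

\begin{lemma}\label{lmin}
There exist an admissible surface $Y$ and a point $y_0$ with $I(y_0)<0$.
\end{lemma}

The proof is given in the appendix.

Here is the plan for Theorem \ref{tmain}. We shrink $Y$ and close each of its ends with a unit ball. The result has negative index in a tiny region, and nearly has mean curvature $H_0(x)$, a function independent of $z$. We add to $H_0$ a function whose vertical derivative is nonnegative and supported in that region. We then solve the equation exactly, at the price of further functions of $x$ and a multiple $\lambda\arctan z$. Finally, identity \eqref{flux} forces $\lambda>0$.

\section{Proof of the theorems}
\subsection{Proof of Theorem \ref{tpos}}
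Suppose that $X:\Sigma\to\R^{n+1}$ is a solution, with $\Sigma$ connected.

(i) At a point farthest from the origin the principal curvatures are nonzero and have the same sign. We may assume that they are positive, reversing $\nu$ if necessary when $k$ is even. Since $\sigma_k>0$, they remain in the component of $\{\sigma_k>0\}$ containing the positive cone, where $\sigma_1,\sigma_2>0$ by \cite{Ga}. Hence $\sigma_1>|A|$, and $\sigma_1\mathrm{Id}-A$ is positive definite.

The filling theorem of \cite{YZ} states that a closed cooriented immersion in $\R^{n+1}$, $n\ge2$, with $\sigma_1\mathrm{Id}-A>0$ extends to an immersion $G:V\to\R^{n+1}$ of a compact $(n+1)$-manifold with boundary $\Sigma$ and outward normal $\nu$. On the other hand $\int_\Sigma\sigma_k\nu_e=0$, because the Newton tensors are divergence free \cite{Re}. The divergence theorem on $V$ gives the contradiction
$$0=\int_\Sigma H\nu_e=\int_V(\partial_eH)\circ G>0.$$

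(ii) Write $H=h(z)$. From $\Delta z=-h\nu_e$ we get
$$0=\int_\Sigma\nu_e=-\int_\Sigma\frac{\Delta z}{h(z)}=-\int_\Sigma\frac{h'(z)}{h(z)^2}|\nabla z|^2,$$
and the last integral is positive by the coarea formula. \hfill$\square$

\subsection{Proof of Theorem \ref{tmain}}
The construction takes place in $\R^3$, with coordinates $(x_1,x_2,z)$. When $n\ge3$ we write $\R^{n+1}=\R^{n-1}\times\R^2\ni(\xi,x_2,z)$ and set $x_1=|\xi|-R$, where $R$ is a large constant. A surface $S$ in $\{x_1\ge-R\}$ then generates an $O(n-1)$-invariant hypersurface, which we denote by the same letter. The hypersurface has the same index as the surface, and its mean curvature is
\begin{equation}\label{weighted}
\mathcal H=H_S+(n-2)\frac{\la\nu,e_1\ra}{R+x_1},
\end{equation}
where $H_S$ is the mean curvature in $\R^3$. All functions are invariant. The symbols $\Delta$ and $A$ refer to the hypersurface, whose volume element we normalize to be $(1+x_1/R)^{n-2}$ times the area element. When $n=2$, $\mathcal H$ is simply $H_S$.

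\step{Step 1: position of the minimal surface}
Take $Y$ and $y_0$ from Lemma \ref{lmin}. We claim that, for almost every choice of the vertical direction $e$:
\begin{enumerate}
\item[(a)] $\la\nu_i,e\ra\ne0$, and the projections $\pi(\nu_i)$ are distinct;
\item[(b)] the contour $\Gamma$ of $Y$ is compact, and $\nabla\nu_e\ne0$ on it;
\item[(c)] for a dense set of $p\in\Gamma$, no other point of $\Gamma$ projects to $\pi Y(p)$.
\end{enumerate}
Let $Z\subset S^2$ consist of the $\nu_i$, the branch values of $\nu$, and their opposites. Property (a) is clear, and (b) holds as soon as $e^\perp$ avoids $Z$.

For (c), let $\mathcal B$ be the set of $\omega\in S^2\setminus Z$ which are normal to an affine plane tangent to $Y$ at two distinct points of $M$. We show that $\mathcal B$ is a null set. On $S^2\setminus Z$ the solutions of $\nu(p)=\pm\omega$ are locally analytic functions of $\omega$. If $\mathcal B$ had positive measure, two distinct branches $p,q$ would satisfy $\la Y(p)-Y(q),\omega\ra\equiv0$. Differentiating in $\omega$ gives $Y(p)\equiv Y(q)$. Continue both branches along a path on which $p\to q_1$. Then $q$ tends to an end with normal $\pm\nu_1$, hence also to $q_1$. This is impossible, since that end is embedded.

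So for almost every $e$ the set $\mathcal B\cap e^\perp$ has length zero. The analytic curve $\pi Y|_\Gamma$ is nonconstant on each component, since a closed immersed curve cannot lie in a line. It therefore has finitely many singular points and at most countably many transversal crossings. At any other multiple point two regular branches have the same tangent, and then $\nu(p)\in\mathcal B$. Since $\nu|_\Gamma$ is an immersion, (c) follows.

We fix such an $e$, and move $y_0$ slightly so that the vertical line through it is transversal to $Y$. After renumbering the ends and rotating about $e$, we may assume that $|\pi(\nu_1)|$ is maximal and that $\pi(\nu_1)$ is a positive multiple of $e_1$.

\step{Step 2: the pieces which close the ends}
We construct a smooth positive function $H_0(x)$, constant outside a compact set, and closed connected hypersurfaces
$$S_i=\{(z-z_i)^2=f_i(x)\},\qquad 1\le i\le m,$$
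oriented outwards, with $0$ a regular value of $f_i$, such that:
\begin{enumerate}
\item[(d)] $\mathcal H=H_0$ on each $S_i$;
\item[(e)] $S_i$ passes through the origin with normal $\nu_i$;
\item[(f)] the curves $\{f_i=0\}$ meet pairwise in finitely many points;
\item[(g)] as surfaces in $\R^3$, $S_2,\dots,S_m$ are spheres, while $S_1$ has the desired genus if $n=2$, and is a disc with boundary in $\{x_1=-R\}$ if $n\ge3$.
\end{enumerate}
By (a), the vertical axis then meets $S_i$ transversally at the origin and at one other point $o_i$.

We first arrange (d)--(f) with spheres. For $n=2$, take $H_0=2$ and the unit spheres centred at $-\nu_i$. Their contours project to distinct unit circles around the origin, which cross transversally.

For $n\ge3$ we perturb these spheres. Consider the radial graphs $y_i+(1+u_i(\omega))\omega$, where $y_i$ is near $-\nu_i$, and $u_i\in C^{2,\alpha}(S^2)$ is even in $z$ and orthogonal to the coordinate functions. The $2m$ functionals
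$$g\longmapsto\int_{S^2}g(\pi(\omega-\nu_i))\,\omega_j\,d\omega\qquad(1\le i\le m,\ j=1,2)$$
on $C_c^\infty(\R^2)$ are linearly independent, because their densities blow up along distinct circles. Choose functions $g_1,\dots,g_{2m}$ dual to them, and consider the equations $\mathcal H=2+\sum b_lg_l$ on the $m$ graphs. At $1/R=0$, $y_i=-\nu_i$, their linearization in $(u,b)$ is an isomorphism onto the even functions. They therefore have a solution $(u,b)$ depending smoothly on $(1/R,y_1,\dots,y_m)$ and vanishing when $1/R=0$. When $1/R=0$, the point with normal $\nu_i$ on the $i$-th graph is $y_i+\nu_i$. A second use of the implicit function theorem determines the $y_i$ so that (e) holds. As $R\to\infty$ the resulting symmetric surfaces converge smoothly to the round ones, so they have the required form and satisfy (f).

To obtain (g), note that some half-plane $\{x_1<t_0\}$ meets $\pi(S_1)$ and no other $\pi(S_i)$. There we may change $f_1$ in any way that keeps $0$ a regular value and $\mathcal H$ positive. Indeed, $\mathcal H$ is then a smooth function of $x$, and we redefine $H_0$ accordingly.

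We use thin mean convex tubes, as in \cite{LM}. A surface of revolution in $\R^3$ with profile $\varphi(t)$ has positive mean curvature when $\varphi\varphi''<1+\varphi'^2$. This holds for the constant $\delta^3$, for the parabola $\delta^3+t^2/(4\delta^3)$, and for the unit sphere. The last two have the same slope where $\varphi=\delta$. After translation the three profiles thus join in a $C^1$ curve, which can be smoothed keeping the inequality. In this way a horizontal cylinder of radius $\delta^3$ can be attached to a unit sphere at any point of its equator.

If $n=2$, we attach such cylinders over the half-plane and join them in pairs by tubes around disjoint horizontal arcs. These tubes have positive mean curvature for small $\delta$, and each of them adds a handle.

If $n\ge3$, we fix a small $\delta$, attach one cylinder in the direction $-e_1$, and extend it to $x_1=-R$. The last term of \eqref{weighted} vanishes on the cylinder and is $O(1/R)$ on the rest. For large $R$, a cut-off therefore joins this model to the perturbed sphere while keeping $\mathcal H>0$. We now fix $R$.

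\step{Step 3: the approximate solution}
Write $\Pi_i=\{z=\ell_i(x)+c_i\}$ with $\ell_i$ linear. For small $\eps>0$ put $\rho=\eps^{2/3}$. The $i$-th end of $\eps Y$, and the hypersurface $S_i+\eps c_ie$ near the origin, are the graphs of
$$\ell_i+\eps c_i+O(\eps^2/|x|)\qquad\text{and}\qquad\ell_i+\eps c_i+O(|x|^2).$$
On $\rho\le|x|\le2\rho$ the $j$-th derivatives of both remainders are $O(\rho^{2-j})$. We interpolate between the two graphs on this annulus, keeping $\eps Y$ inside and $S_i+\eps c_ie$ outside. This gives an oriented immersion $X_\eps:\Sigma\to\R^{n+1}$. If $n=2$, $\Sigma$ has the genus of $S_1$. If $n\ge3$, $\Sigma$ is generated by a disc, so $\Sigma=\partial(D^2\times D^{n-1})=S^n$.

The upward ray from $\eps y_0$ meets the piece coming from $S_i$ exactly when $\la\nu_i,e\ra<0$, and then once, with positive sign. By \eqref{defI} there is a fixed ball $B$ about $y_0$ such that
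\begin{equation}\label{window}
\Ind_{X_\eps}=I(y_0)<0\ \text{ on }\eps B,\qquad\operatorname{dist}(\eps B,X_\eps(\Sigma))\ge c\,\eps .
\end{equation}

From now on constants are independent of $\eps$. Put $r=\min\big(1,\sqrt{\eps^2+|x|^2}\big)$. Around each point, $\Sigma$ rescaled by $1/r$ has uniformly bounded geometry. Let $\|\cdot\|_{j,\alpha}$ be the H\"older norms computed after this rescaling, and let $\|f\|_*=\|r^2f\|_{0,\alpha}$. Note that $\int_\Sigma r^{-2}\le C|\log\eps|$.

The error $E=\mathcal H(X_\eps)-H_0\circ X_\eps$ is supported in $\{|x|\le2\rho\}$ and satisfies $|E|+r|\nabla E|\le C$. Let
$$L=\Delta+|A|^2+\partial_\nu H_0 ,$$
so that $-L$ is the linearization of $\mathcal H-H_0$. Vertical translations preserve $H_0$, hence $L\nu_e=\la\nabla E,e\ra$. Consequently
\begin{equation}\label{err}
\|E\|_*\le C\eps^{4/3},\qquad\int_\Sigma|L\nu_e|\le C\rho .
\end{equation}

\step{Step 4: choice of the corrections to $H$}
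A bounded solution of $\Delta\psi_0+|A|^2\psi_0=0$ on $M$ extends, by conformal invariance, to a smooth solution of $\Delta\psi_0+|\nabla\nu|^2\psi_0=0$ on $\hat\C$. Let $\mathcal K$ be the space of families $\Psi=(\psi_0,\psi_1,\dots,\psi_m)$ such that $\psi_0$ is such a solution and, for $i\ge1$,
$$L\psi_i=0\ \text{ on }S_i,\qquad\psi_i(0)=\psi_0(q_i).$$
This space is finite-dimensional.

We consider three kinds of ambient functions $\theta$, each with a linear form $\Lambda_\theta$ on $\mathcal K$. Here $h\ge0$ is any smooth function of $x$ with compact support, contained in $\{x_1>-R\}$ in the first case if $n\ge3$.
\begin{align*}
\theta&=h(x), & \Lambda_\theta(\Psi)&=\sum_{i\ge1}\int_{S_i}h\psi_i;\\
\theta&=\eps^{-2}h(x/\eps), & \Lambda_\theta(\Psi)&=\int_Mh\psi_0+\sum_{i\ge1}\frac{\psi_i(o_i)}{|\nu_e(o_i)|}\int_{\R^2}h;\\
\theta&=\pm\arctan z, & \Lambda_\theta(\Psi)&=\pm\sum_{i\ge1}\int_{S_i}\psi_i\arctan z .
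\end{align*}
We claim that if $\Lambda_\theta(\Psi)\le0$ for all these $\theta$, then $\Psi=0$.

By the area formula, the inequalities of the second kind imply that
$$\sum_{\pi Y(p)=x}\frac{\psi_0(p)}{|\nu_e(p)|}$$
is bounded above over the regular values $x$ of the proper map $\pi Y$. Let $p\in\Gamma$ be as in (c). If $\psi_0(p)>0$, the terms coming from a neighbourhood of $p$ are positive and unbounded as $x\to\pi Y(p)$, while the others stay bounded. This is impossible, so by density $\psi_0\le0$ on $\Gamma$. In the same way, (f) and the inequalities of the first kind show that $\psi_i\le0$ on the contour of $S_i$.

Fix $i\ge0$, and let $\Omega$ be a component of $\{\nu_e>0\}$ in $S_i$, or in $\hat\C$ if $i=0$. The functions $\psi_i$ and $\nu_e$ solve the same equation. With $\eta$ the outer conormal, Green's formula gives
$$\int_{\partial\Omega}\psi_i\,\partial_\eta\nu_e=0 .$$
Since $\partial_\eta\nu_e<0$, the function $\psi_i$ vanishes on $\partial\Omega$. Now $\nu_e$ is positive in $\Omega$, hence is the first Dirichlet eigenfunction there. So $\psi_i=\kappa_i\nu_e$ on $\Omega$ for a constant $\kappa_i$, and then everywhere by unique continuation. The matching conditions and (a) show that all the $\kappa_i$ are equal. Finally, \eqref{stokes} gives
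\begin{equation}\label{volpos}
\sum_{i\ge1}\int_{S_i}\nu_e\arctan z>0,
\end{equation}
so the inequalities of the third kind force $\kappa_i=0$. This proves the claim.

The unit sphere of $\mathcal K$ is compact. We can therefore fix finitely many of these functions, $\theta_1,\dots,\theta_d$, such that
\begin{equation}\label{finite}
\Lambda_{\theta_l}(\Psi)\le0\ \text{ for all }l\quad\Longrightarrow\quad\Psi=0 .
\end{equation}
They satisfy $\|\theta_l\|_*\le C$.

\step{Step 5: the linear problem}
Let $\beta=1/20$. We claim that, for small $\eps$ and every smooth $\psi$ on $\Sigma$,
\begin{equation}\label{apriori}
\|\psi\|_\infty\le\eps^{-\beta}\max\Big(\|r^2L\psi\|_\infty,\ \int_\Sigma\theta_1\psi,\ \dots,\ \int_\Sigma\theta_d\psi\Big).
\end{equation}
The integrals appear without absolute values.

If this fails, then along a sequence $\eps\to0$ there are functions with
$$\|\psi\|_\infty=1,\qquad|L\psi|\le\eps^\beta r^{-2},\qquad\int_\Sigma\theta_l\psi\le\eps^\beta .$$
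Elliptic estimates give $\|\psi\|_{1,\alpha}\le C$. After passing to a subsequence, $\psi$ converges on compact subsets of $M$ to a bounded Jacobi field $\psi_0$. On compact subsets of $S_i\setminus\{0,o_i\}$ it converges to a bounded solution $\psi_i$ of $L\psi_i=0$, which extends smoothly to $S_i$. At scale $\eps$ around $o_i$ it converges to a bounded harmonic function on a plane, that is, to a constant.

These regions are separated by $2m$ annuli. Each is a graph over $\{T\eps\le t\le1/T\}$ in the tangent plane of $S_i$ at $0$ or at $o_i$, where $t$ is the polar radius and $T$ is large. The graph has slope $O(\eps/t+t)$ and curvature $O(\eps/t^2+1)$. The circle $C_t$ of radius $t$ separates $\Sigma$. Green's formula on one side of it, together with \eqref{err}, gives
$$\Big|\int_{C_t}(\nu_e\partial_\eta\psi-\psi\,\partial_\eta\nu_e)\Big|\le\int_\Sigma\big(|L\psi|+|L\nu_e|\big)\le C\eps^\beta|\log\eps| .$$
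On $C_t$, the function $\nu_e$ equals a nonzero constant up to $O(\eps/t+t)$, and $t|\nabla\psi|\le C$. So the mean $\bar\psi(t)$ of $\psi$ over the circle satisfies
$$|t\bar\psi'(t)|\le C\big(\eps^\beta|\log\eps|+\eps/t+t\big).$$
Hence $\bar\psi$ varies by $o(1)+O(1/T)$ across the annulus. Moreover, the oscillation of $\psi$ on $C_t$ tends to $0$ when $t\to0$ and $t/\eps\to\infty$, because bounded harmonic functions on a punctured plane are constant. The oscillation of $\psi$ on the whole annulus thus tends to $0$ as $\eps\to0$ and then $T\to\infty$.

It follows that $\psi_0(q_i)=\psi_i(0)$, that the constant found near $o_i$ is $\psi_i(o_i)$, and that $\max_{i\ge0}\|\psi_i\|_\infty=1$. So $\Psi=(\psi_0,\dots,\psi_m)$ is a nonzero element of $\mathcal K$, and $\Lambda_{\theta_l}(\Psi)=\lim\int_\Sigma\theta_l\psi\le0$ for all $l$. This contradicts \eqref{finite} and proves \eqref{apriori}.

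We deduce that for every $f\in C^{0,\alpha}(\Sigma)$ there are $\phi\in C^{2,\alpha}(\Sigma)$ and $a\in\R^d$ with
\begin{equation}\label{linear}
L\phi+\sum_la_l\theta_l=f,\qquad a_l\ge0,\qquad\|\phi\|_{2,\alpha}+|a|\le\eps^{-1/10}\|f\|_* .
\end{equation}
Indeed, the function $N(u,t)=\max(\|u\|_\infty,t_1,\dots,t_d)$ is sublinear on $C^0(\Sigma)\times\R^d$. By \eqref{apriori}, the map $\mathcal T\psi=(r^2L\psi,(\int\theta_l\psi)_l)$ is injective, and
$$\int f\psi\le\eps^{-\beta}\|f\|_{L^1}N(\mathcal T\psi).$$
The Hahn--Banach theorem provides a measure $\mu$ and numbers $a_l\ge0$ such that
$$\int f\psi=\int r^2L\psi\,d\mu+\sum_la_l\int\theta_l\psi,\qquad\|\mu\|+\sum_la_l\le\eps^{-\beta}\|f\|_{L^1}.$$
If $n\ge3$ we take $\mu$ invariant, so that the identity also holds for non-invariant $\psi$. Then $\phi=r^2\mu$ solves the equation in \eqref{linear} as a distribution. By elliptic regularity it is a $C^{2,\alpha}$ function, and $\int r^{-2}|\phi|=\|\mu\|$. Interior Schauder estimates at scale $r$ give
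$$\|\phi\|_{2,\alpha}\le C\big(\|\mu\|+|a|+\|f\|_*\big).$$
Since $\|f\|_{L^1}\le C|\log\eps|\,\|f\|_*$, we obtain \eqref{linear}.

\step{End of the proof}
Choose a nonzero function $\chi\ge0$ in $C_c^\infty(B)$, and set
$$W(x,z)=\int_{-\infty}^z\chi(x,t)\,dt,\qquad H_a(y)=H_0(x)+W(y/\eps)+\sum_la_l\theta_l(y).$$
We look for a zero $u=(\phi,a)$, with all $a_l\ge0$, of
\begin{align*}
\mathcal F(u)&=\mathcal H(X_\eps+\phi\nu)-H_a\circ(X_\eps+\phi\nu)\\
&=:\mathcal F(0)-L\phi-\sum_la_l\theta_l+Q(u).
\end{align*}
By \eqref{err}, and since $r\le C\eps$ on the support of $W(\cdot/\eps)$, we have $\|\mathcal F(0)\|_*\le C\eps^{4/3}$.

On the ball $\|\phi\|_{2,\alpha}+|a|\le\eps^{6/5}$, the map $Q$ is Lipschitz for $\|\cdot\|_*$ with constant $C\eps^{1/5}$. To see this, rescale by $1/r$. The nonlinear part of $\mathcal H-H_0$, and the variation of $\sum a_l\theta_l$ with $\phi$, contribute at most $C(\|\phi\|_{2,\alpha}+|a|)/\eps$ to the Lipschitz constant. The variation of $W(\cdot/\eps)$ contributes at most $C\eps$.

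We use a Newton-type iteration with increments in a cone, in the spirit of \cite{Ro}. Let $u_0=0$ and $u_{j+1}=u_j+v_j$, where $v_j$ is a solution of \eqref{linear} with $f=\mathcal F(u_j)$. Then $\mathcal F(u_{j+1})=Q(u_{j+1})-Q(u_j)$. As long as the iterates stay in the ball,
$$\|\mathcal F(u_{j+1})\|_*\le C\eps^{1/10}\|\mathcal F(u_j)\|_*\le\tfrac12\|\mathcal F(u_j)\|_* .$$
The norms of the $v_j$ thus sum to at most $C\eps^{4/3-1/10}<\eps^{6/5}$. So the iterates do stay in the ball, and they converge to a zero $(\phi,a)$ of $\mathcal F$ with $a_l\ge0$.

Put $X=X_\eps+\phi\nu$ and $H=H_a$. Then $X$ is an immersion with mean curvature $H\circ X$, and it is smooth by elliptic regularity. The function $H$ is smooth and Lipschitz, and has the form
$$H=H_0(x)+(\text{a nonnegative function of }x)+W(y/\eps)+\lambda\arctan z,$$
where $\lambda=O(\eps^{6/5})$. Hence $\inf H>0$ for small $\eps$, and
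$$\partial_eH=\eps^{-1}\chi(y/\eps)+\frac{\lambda}{1+z^2}.$$
Identity \eqref{flux} now reads
$$\eps^{-1}\int\Ind_X(y)\,\chi(y/\eps)\,dy+\lambda\int\frac{\Ind_X(y)}{1+z^2}\,dy=0 .$$
The first integral is negative, by \eqref{window} and because $\|\phi\|_\infty=o(\eps)$. By \eqref{stokes}, the second converges as $\eps\to0$ to the positive number in \eqref{volpos}. Therefore $\lambda>0$, and $\partial_eH>0$ everywhere. \hfill$\square$

\appendix
\section{Proof of Lemma \ref{lmin}}
We use the following transformation. Let $F'=ss^T$, and let $u$ be a polynomial such that $su$ is a polynomial. Take polynomials $P$ and $G$ with $P'=su$ and $G'=-u^2$. Differentiation shows that
\begin{equation}\label{darboux}
F^\sharp=F+\frac{PP^T}{G}\quad\text{satisfies}\quad(F^\sharp)'=s^\sharp(s^\sharp)^T,\qquad s^\sharp=s+\frac{uP}{G}.
\end{equation}
This is a formula of Darboux type; see \cite{BP} for related transformations of surfaces. Our use of high powers of $\zeta$ below is inspired by the Riemann--Hilbert method of \cite{AF}.

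Say that $y$ is \emph{behind} the $i$-th end if it lies in the open half-space bounded by $\Pi_i$ out of which $\nu_i$ points. Let $J(y)$ be the number of ends behind which $y$ lies.

\step{A surface and a point with $I<J$}
Apply \eqref{darboux} to the plane $s=(1,0)^T$, with $u=\zeta$, $P=(\zeta^2/2,1)^T$ and $G=1-\zeta^3/3$. Then $s^\sharp=G^{-1}(1+\zeta^3/6,\zeta)^T$ has no zero. The poles of $F^\sharp$ are $\infty$ and the cube roots $\zeta_j$ of $3$, and they are simple. The corresponding normals are $\mathbf n(1,0)$ and $\mathbf n(\zeta_j^2/2,1)$, no two of which are equal or opposite. So this surface, one of Bryant's four-ended examples \cite{Br}, is admissible.

Far out on one end there is a point which has a single preimage and lies on no $\Pi_i$. When $y$ crosses the surface there, $I$ jumps and $J$ does not. Hence $I(y)\ne J(y)$ at some point $y$ outside the surface and the planes. Reversing $\nu$ replaces $(I,J)$ by $(m-I,m-J)$, so we may assume that $I(y)<J(y)$.

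It now suffices to prove the following claim.

\smallskip
\emph{If $Y$ is admissible, $y\notin Y(M)$ and $J(y)\ge1$, then there are an admissible $Y^\sharp$ and a point $y^\sharp$ with $I^\sharp(y^\sharp)=I(y)-1$ and $J^\sharp(y^\sharp)\ge J(y)-1$.}
\smallskip

Indeed, the inequality $I<J$ is preserved, so the claim can be applied repeatedly until $I<0$.

\step{Choice of the data}
Replacing $\mathbf n$ by $-\mathbf n$ if necessary, we assume that $\nu=\mathbf n(s)$. After a M\"obius change of variable, $y$ is behind the end $q_1=\infty$, and $s$ has a nonzero limit there.

Choose $\tau$ so large that the other poles lie in $|\zeta|<\tau/2$, and that $Y(\{|\zeta|\ge\tau/2\})$ is a graph of small slope over $\Pi_1$ on which $\la Y-y,\nu_1\ra>0$. Choose a unit vector $v\ne-\nu_1$ allowed in \eqref{defI}, so close to $-\nu_1$ that
\begin{equation}\label{side}
\la Y-y,v\ra<0\qquad\text{for }\tau/2\le|\zeta|\le2\tau .
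\end{equation}
The ray $y+\R_+v$ misses $Y(\{|\zeta|\ge\tau/2\})$.

Next take a vector $T\perp v$ with $\la T,\nu_1\ra$ very large, and put $y^\sharp=y+T$. Then the ray $y^\sharp+\R_+v$ meets $Y(\{|\zeta|\ge2\tau\})$ exactly once, at an interior point, transversally and with sign $-1$. Write $T=\mathcal R(bb^T)$ with $\mathbf n(b)=v$.

Let $D$ be the monic polynomial whose roots are the finite poles of $F$, each taken once. Then $Ds$ is a polynomial. For a large integer $N$ we apply \eqref{darboux} with
$$u=D(\zeta)(\zeta/\tau)^N,\qquad P=b+b'+p,\qquad G=1+c-g,$$
where $p=\int_0^\zeta su$ and $g=\int_0^\zeta u^2$. The constants $b'\in\C^2$ and $c\in\C$ have modulus less than $1/N$ and will be chosen at the end.

As $N\to\infty$, both $p$ and $g$ tend to $0$ uniformly on $|\zeta|\le3\tau/4$. Termwise integration gives, uniformly on $|\zeta|\ge\tau/2$,
\begin{equation}\label{pg}
g=\frac{\zeta u^2}{2N}\big(1+O(1/N)\big),\qquad|p|\le\frac{C|\zeta u|}{N},\qquad\text{hence}\qquad|p|^2\le\frac{C|\zeta||g|}{N}.
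\end{equation}

\step{Computation of the index}
We evaluate \eqref{defI} for $Y^\sharp=\mathcal R(F^\sharp)$ along the ray $y^\sharp+\R_+v$, for large $N$.

\emph{The region $|\zeta|\le\tau/2$.} Here $F^\sharp-F$ is holomorphic and converges to $bb^T$, with its derivatives. The ends in this region keep their normals, and their asymptotic planes are translated by $T+o(1)$. So $y^\sharp$ is behind each of them behind which $y$ was. The signed number of intersections with the ray is the same as for $Y$ and $y$.

\emph{The region $|\zeta|\ge2\tau$.} By \eqref{pg}, $F^\sharp-F=o(1)|\zeta|$ uniformly on $|\zeta|\ge3\tau/2$. The pole at $\infty$ remains simple and keeps its normal, since its leading coefficient is multiplied by $1-(2k+1)/(k+1)^2\neq0$, where $k=\deg u$. Intersections with the ray stay in a fixed compact set, on which $Y^\sharp\to Y$ smoothly. There is therefore exactly one, with sign $-1$.

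\emph{The region $\tau/2\le|\zeta|\le2\tau$.} By \eqref{pg}, $|p|+|p|^2\le CN^{-1/2}(1+|G|)$. Hence
$$Y^\sharp-y^\sharp=Y-y-T+\mathcal R(bb^T/G)+O(N^{-1/2})\big(1+|G|^{-1}\big).$$
The vectors $T$ and $\mathcal R(bb^T/G)$ are orthogonal to $v$, and the second has length $|b|^2/|G|$. Suppose that the left-hand side equals $tv$. Projecting on $v^\perp$ shows that $|G|^{-1}$ is bounded. Then $t=\la Y-y,v\ra+o(1)$, which is negative by \eqref{side}. So the ray, including its origin, misses this part of the surface.

The new ends are the zeros of $G$, and they all lie in this last region. At each of them $|g|\le2$, so $p=O(N^{-1/2})$. Their normals $\mathbf n(P)$ are thus close to $v$, and they do not contribute to the first term of \eqref{defI}.

Altogether, $I^\sharp(y^\sharp)=I(y)-1$ and $J^\sharp(y^\sharp)\ge J(y)-1$.

\step{Admissibility}
Fix $N$. The polynomial $g$ has degree $2k+1$, and one component of $p$ has degree $k+1$. These degrees are coprime, so the two polynomials generate the field $\C(\zeta)$. Hence $(g,p)$ is injective outside a finite set. For all but finitely many $c$, the zeros $\zeta_j$ of $G$ are therefore simple and the vectors $p(\zeta_j)$ are distinct. Fix such a $c$.

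For almost every $b'$, the vectors $P(\zeta_j)$ are nonzero, and the normals of all the ends are pairwise neither equal nor opposite. Indeed, each failure is a nontrivial real algebraic condition on $b'$.

Finally, at a point of $\C$ which is not a pole, $s^\sharp=s\ne0$ if $u=0$. If $u\ne0$, then $s^\sharp$ vanishes only when $b'=-b-p-sG/u$. These values of $b'$ form a complex curve in $\C^2$, which almost every $b'$ avoids. So $Y^\sharp$ is admissible. This proves the claim and the lemma. \hfill$\square$

\end{document}
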